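\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\ioDTIME}{\mbox{\rm i.o.-DTIME}}
\newcommand{\ptt}{\leq^{\rm p}_{\rm tt}}
\newcommand{\bits}{\{0,1\}}

\title{Derandomizing from Random Strings by Prefix Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Buhrman, Fortnow, Kouck\'y
and Loff that every language in BPP has a polynomial-time truth-table
reduction to $R_K$, the set of Kolmogorov random strings. Their proof
rests on the Impagliazzo--Wigderson generator. Ours needs no pseudorandom
generator, hardness amplification, decoding algorithm or expander. We
recover good coin tosses one bit at a time, discarding every prefix that
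hashes to a random string. One use of the Cauchy--Schwarz inequality
shows that few prefixes survive. The proof is self-contained and works
for every universal machine.
\end{abstract}

\section{Introduction}

A string is random when no program shorter than the string can print it.
The set $R_K$ of such strings is undecidable, but it is not obvious what
an efficient algorithm can learn from it. Buhrman, Fortnow, Newman and
Vereshchagin~\cite{BFNV} showed that adaptive queries to $R_K$ suffice to
simulate $\BPP$, and Allender et al.~\cite{ABKMR} extended this to
$\PSPACE$.

Buhrman, Fortnow, Kouck\'y and Loff~\cite{BFKL} proved that $\BPP$ does
not need the adaptivity:
\[
\BPP\ptt R_K .
\]
They show that the truth table of $R_K$ on strings of logarithmic length
has high circuit complexity, and they use it as the hard function in the
generator of Impagliazzo and Wigderson~\cite{IW}. Written out in full,
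their proof therefore contains a worst-case to average-case hardness
amplification and the analysis of the Nisan--Wigderson generator.

Hirahara~\cite{H1,H2} later obtained hardness results well beyond
$\BPP$. For example, the exponential-time hierarchy reduces to $R_K$
non-adaptively in exponential time. His approach is the closest to ours.
It uses $R_K$ to break a generator built from a computable string,
reconstructs the string from a little advice, and then selects among the
candidates. The reconstruction goes through the security proof of the
generator and list decoding.

We keep the plan of listing candidates and selecting among them, but we
obtain the list by direct search. To each string $y$ of length at most
$m$ we attach a small set $H_y$ of strings of length $10\log m$, and we
call $y$ \emph{clean} if $H_y$ contains no random string. The prefixes of
a computable string are clean, because their sets together are still
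small. Few strings are clean, because any $m^3$ of the sets leave only a
small remainder, and the random strings cannot all lie in it. So we can
afford to follow all the clean branches of the binary tree. To
derandomize, we take the computable string to be a sequence of good coin
tosses.

The tools are familiar ones. The sets $H_y$ come from polynomial hashing
as in Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP}, and
Lemma~\ref{l-cover} is the collision count behind the leftover hash
lemma~\cite{ILL}. Asking whether a hash function followed by a hash value
is random appears in Hirahara~\cite{H2} and Milovanov~\cite{Mil}. Growing
a short list of prefixes is the method of Goldreich and Levin~\cite{GL}
and of Kushilevitz and Mansour~\cite{KM}. The good coin tosses combine
the arguments of Adleman~\cite{Adl} and Lautemann~\cite{Lau}. The
selection rule is the one that places $\BPP$ in symmetric
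alternation~\cite{Can,RS} and in its oblivious version~\cite{CR}; a
similar rule derandomizes $\BPP$ from a hitting set~\cite{GVW}. Our
contribution is the observation that these suffice, through the argument
of Section~\ref{s-list}.

In short, we prove the following from first principles.
\begin{itemize}
\item From the random strings of length $10\log m$ one can compute in
polynomial time a list that contains the $m$-bit member of any computable
sequence, once $m$ is large (Section~\ref{s-list}).
\item $\BPP\ptt R_K$ for every universal machine, with queries that have
logarithmic length and depend only on the length of the input
(Section~\ref{s-bpp}).
\item The advice lower bound for $R_K$ of~\cite{BFKL}. The reduction no
longer uses it, but it has a short proof in the same style
(Section~\ref{s-advice}).
\end{itemize}

\section{Preliminaries}

For a Turing machine $M$ let $K_M(x)$ be the length of a shortest $p$
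with $M(p)=x$. Fix any machine $U$ that is universal, meaning that for
every $M$ there is a constant $c_M$ with $K_U\le K_M+c_M$. We write
$K=K_U$ and $R_K=\{x \mid K(x)\ge |x|\}$, and we call the members of
$R_K$ \emph{random}. Every length $n$ has a random string, since there
are only $2^n-1$ shorter programs. The non-random strings can be
enumerated by running all programs in parallel.

We write $A\ptt B$ if a deterministic polynomial-time machine decides $A$
with oracle $B$ and prepares all its queries before it sees any answer.
We identify a language with its characteristic function. Logarithms are
to base two.

We need just one more fact about $K$, also standard (see~\cite{LV}): a
small set printed by an algorithm contains no random string. The
algorithm need not halt on every input.

\begin{proposition}\label{p-small}
Suppose that on input $(n,d)$, $1\le d\le n$, an algorithm either runs
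forever or halts with a list of at most $2^{n-d}$ strings of length $n$.
Then there is a constant $d_0$ such that no list produced with $d\ge d_0$
contains a random string.
\end{proposition}

\begin{proof}
Describe a listed string $x$ by a self-delimiting code for $d$, followed
by the position of $x$ in the list written with exactly $n-d$ bits. This
determines $d$ and $n$, hence the list, hence $x$. So
$K(x)\le n-d+2\log d+O(1)$, which is less than $n$ when $d$ is large.
\end{proof}

\section{Short lists from $R_K$}\label{s-list}

In this section $m=2^k$ with $k\ge2$. Let $F$ be the field with $m^4$
elements. We represent them as $4k$-bit strings, using the first
irreducible binary polynomial of degree $4k$; trial division finds it in
time polynomial in $m$. Let $\pi(c)$ be the first $2k$ bits of $c\in F$.
The map $\pi$ is additive and its kernel has $m^2$ elements.

For a string $y=y_0\cdots y_{j-1}$ of length $j\le m$ put
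$p_y(X)=X^j+\sum_{i<j}y_iX^i$. Distinct strings give distinct polynomials
of degree at most $m$. Define
\[
H_y=\bigl\{\,\bigl(a,\ b,\ \pi(b\cdot p_y(a))\bigr) \bigm| a,b\in F\,\bigr\}
\ \subseteq\ \bits^{10k}.
\]
Thus $H_y$ consists of $m^8$ of the $m^{10}$ strings of length $10k$, and
it can be listed in time polynomial in $m$.

\begin{lemma}\label{l-cover}
If $Y$ is a set of $m^3$ strings of length at most $m$, then at most
$2m^9$ strings of length $10k$ lie outside $\bigcup_{y\in Y}H_y$.
\end{lemma}

\begin{proof}
Let $y\ne y'$. A pair $(a,b)$ gives a point of $H_y\cap H_{y'}$ exactly
when $b\cdot(p_y(a)-p_{y'}(a))$ lies in the kernel of $\pi$. At most $m$
values of $a$ are roots of $p_y-p_{y'}$, and for each other $a$ exactly
$m^2$ values of $b$ qualify. Hence
$|H_y\cap H_{y'}|\le m\cdot m^4+m^4\cdot m^2=m^5+m^6$.

Let $N(z)$ be the number of $y\in Y$ with $z\in H_y$. Then
$\sum_z N(z)=m^{11}$ and
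\[
\sum_z N(z)^2=\sum_{y,y'\in Y}|H_y\cap H_{y'}|
\le m^{11}+m^6(m^5+m^6)=m^{12}+2m^{11}.
\]
By Cauchy--Schwarz, the number of $z$ with $N(z)>0$ is at least
\[
\frac{m^{22}}{m^{12}+2m^{11}}=\frac{m^{10}}{1+2/m}\ge m^{10}-2m^9.
\qedhere
\]
\end{proof}

This count is all that the prefix search needs.

\begin{theorem}\label{t-list}
There is a polynomial-time algorithm that on input $0^m$, $m=2^k$, asks
$R_K$ about all strings of length $10k$, asks nothing else, and outputs a
list $L_m\subseteq\bits^m$ with the following property. If $w$ is a
partial computable function with $w(m)\in\bits^m$ whenever it is defined,
then $w(m)\in L_m$ for all large enough $m=2^k$ in its domain.
\end{theorem}

\begin{proof}
Call a string $y$ of length at most $m$ \emph{clean} if
$H_y\cap R_K=\emptyset$. The oracle answers let us test this in time
polynomial in $m$. The algorithm is:
\begin{enumerate}
\item Start with the list that holds only the empty string.
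\item Repeat $m$ times: replace each $y$ in the list by $y0$ and $y1$,
and then delete the strings that are not clean.
\item Output the list as $L_m$.
\end{enumerate}
We apply Proposition~\ref{p-small} twice, both times with $n=10k$ and
$d=k-1$, so that $2^{n-d}=2m^9$.

\emph{The list contains $w(m)$.} Consider the procedure that computes
$w(m)$ and prints the union of the sets $H_y$ over its $m+1$ prefixes
$y$. It prints at most $(m+1)m^8\le 2m^9$ strings, so for large $m$ none
of them is random. Thus every prefix of $w(m)$ is clean, and none is
deleted.

\emph{The list stays short.} Consider the procedure that enumerates
non-random strings until all of $H_y$ has appeared for some $m^3$
distinct strings $y$ of length at most $m$. It then prints the strings of
length $10k$ that lie outside these $m^3$ sets. If it halts, it prints at
most $2m^9$ strings by Lemma~\ref{l-cover}, and it prints every random
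string of length $10k$. As there is such a string,
Proposition~\ref{p-small} shows that it does not halt for large $m$. But
it halts whenever there are at least $m^3$ clean strings. So for large
$m$ fewer than $m^3$ strings are clean, and the algorithm runs in
polynomial time.
\end{proof}

\section{A truth-table reduction from $\BPP$ to $R_K$}\label{s-bpp}

We now put good coin tosses on the list. We cannot tell which entry they
are, so we choose them to remain good after any shift, and we play the
entries against each other.

\begin{theorem}[\cite{BFKL}]\label{t-main}
$A\ptt R_K$ for every $A\in\BPP$.
\end{theorem}

\begin{proof}
Let $M$ be a probabilistic polynomial-time machine that decides $A$ with
error at most $1/16$. Let the polynomial $q(n)>n$ bound the number of its
coin tosses. For $|r|\ge q(|x|)$, let $M(x,r)$ be its answer on $x$ when
it reads its coins from the beginning of $r$.

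Let $\ell$ be a power of two and put $m=2\ell^2$. We view $u\in\bits^m$
as $2\ell$ blocks $u_1,\dots,u_{2\ell}$ of $\ell$ bits each. Call $u$
\emph{good} if for every $x$ with $q(|x|)\le\ell$ and every
$s\in\bits^\ell$,
\[
M(x,u_i\oplus s)=A(x)\quad\mbox{for more than half of the indices $i$.}
\]
For fixed $(x,s)$ and uniformly chosen $u$, the strings $u_i\oplus s$ are
independent and uniform, so this condition fails with probability at most
$\binom{2\ell}{\ell}16^{-\ell}\le4^{-\ell}$. Since $|x|<\ell$, there are
fewer than $4^\ell$ pairs $(x,s)$. Hence a good string exists. Let $w(m)$
be the lexicographically first one. Since $A$ is decidable, exhaustive
search computes $w(m)$ from $m$.

For $u,v\in\bits^m$ let $V(x,u,v)$ be $1$ if more than half of the
$4\ell^2$ values $M(x,u_i\oplus v_j)$ are $1$, and $0$ otherwise. If $u$
is good and $q(|x|)\le\ell$, then for each $j$ more than half of the
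values equal $A(x)$. As $V$ is symmetric in $u$ and $v$, for such $x$ we
get
\begin{equation}\label{e-vote}
V(x,w(m),v)=V(x,v,w(m))=A(x)\qquad\mbox{for all $v\in\bits^m$.}
\end{equation}

On input $x$ the reduction does the following.
\begin{enumerate}
\item Let $\ell$ be the least power of two with $\ell\ge q(|x|)$, put
$m=2\ell^2$, and compute the list $L_m$ of Theorem~\ref{t-list}.
\item Accept if and only if some $u\in L_m$ has $V(x,u,v)=1$ for all
$v\in L_m$.
\end{enumerate}
This takes polynomial time, and the queries depend only on $|x|$. For all
long enough $x$ we have $w(m)\in L_m$. If $x\in A$, then by
(\ref{e-vote}) the choice $u=w(m)$ makes the reduction accept. If
$x\notin A$, then by (\ref{e-vote}) every $u$ fails against $v=w(m)$, and
the reduction rejects. The finitely many shorter inputs are answered from
a table.
\end{proof}

\section{High advice complexity of $R_K$}\label{s-advice}

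The proof of Theorem~\ref{t-main} is complete. It bypasses the lower
bound on which the original proof was built, so we add a proof of that
bound. It too consists of two applications of
Proposition~\ref{p-small}. The first is the hitting set argument
of~\cite{BFKL}. The second replaces their appeal to the density of $R_K$.

\begin{theorem}[\cite{BFKL}]\label{t-advice}
Let $t$ be a computable time bound. Then
$R_K\notin\ioDTIME(t)/2^{n-c}$ for some constant $c$. That is, a machine
that runs in time $O(t(n))$ with at most $2^{n-c}$ bits of advice decides
$R_K$ correctly on only finitely many lengths $n$.
\end{theorem}

\begin{proof}
For $n\ge2d$ put $b=2^{n-2d}$. For each of the first $n$ machines and
each advice string of length at most $b$, form the set of $n$-bit strings
accepted within $n\cdot t(n)$ steps. Call these sets \emph{candidates}.
There are at most $n2^{b+1}$ of them, and they are computable from
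$(n,d)$. A candidate is \emph{large} if it has more than $2^{n-d}$
elements, and \emph{small} otherwise. Consider two procedures, each of
which runs forever if its search fails.
\begin{enumerate}
\item Find and print a set of at most $2^{n-d}$ strings of length $n$
that meets every large candidate.
\item Enumerate non-random strings until they cover $\bits^n\setminus S$
for some small candidate $S$, and print $S$.
\end{enumerate}
By Proposition~\ref{p-small} we can fix $d$ so that neither ever prints a
random string.

Then $R_K\cap\bits^n$ is not a small candidate, for otherwise the second
procedure would halt and print every random string of length $n$. Next,
$2^{n-d}$ independent uniform strings all miss a given large candidate
with probability at most $(1-2^{-d})^{2^{n-d}}\le e^{-b}$. For large $n$
we have $n2^{b+1}e^{-b}<1$, so the first procedure halts. Its output
misses $R_K$, so $R_K\cap\bits^n$ is not a large candidate either.

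Take $c=2d$. For all large $n$, the $n$-bit strings accepted by a machine
as in the statement form a candidate, which proves the theorem.
\end{proof}

\section{Open Problems}

We chose the constant $10$ in Theorem~\ref{t-list} to keep the arithmetic
simple. How short can the queries be if the list is still to be found in
polynomial time?

Hirahara~\cite{H1} showed that truth-table reductions to $R_K$ reach
beyond $\BPP$ unless the exponential-time hierarchy collapses. The
reduction above reads only the random strings of one logarithmic length.
Which decidable languages have a reduction of this form for every
universal machine?

\end{document}
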